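\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\per}{per}
\newcommand{\bd}{\partial}
\newcommand{\ol}{\overline}
\renewcommand{\hat}{\widehat}
\newcommand{\til}{\widetilde}
\newcommand{\sm}{\setminus}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Rational prime ends rotation numbers and boundary dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

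\begin{document}

\begin{abstract}
Let $U$ be an invariant open disk of an area- and orientation-preserving homeomorphism $f$ of a closed surface of genus $g$. Koropecki, Le Calvez and Nassiri described $\bd U$ when the prime ends rotation number is irrational. We treat all remaining rotation numbers, in every genus and every isotopy class. If the rotation number is $p/q$, then every nonwandering point of $f|_{\bd U}$ is fixed by $f^q$, and the points of smaller period satisfy a Riemann--Hurwitz inequality. For $g\geq1$, the map is homotopic near $\ol U$ to a homeomorphism of order $q$, and $\ol U$ is contractible unless $q\leq 4g+2$. The bounds are attained. Area preservation can be replaced by the $\bd$-nonwandering condition.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A surface homeomorphism $f$ that preserves an open disk $U$ acts on two boundaries. One is the frontier $\bd U$, which can be an extremely wild continuum. The other is Carath\'eodory's circle of prime ends, on which $f$ has a rotation number $\rho(f,U)$. On the circle, Poincar\'e's theory gives two conclusions:

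\begin{quotation}
\emph{An irrational rotation number excludes periodic points. A rotation number $p/q$, in lowest terms, forces every nonwandering point to be periodic of period $q$.}
\end{quotation}

For conservative maps one hopes to transfer these conclusions to $\bd U$. Cartwright and Littlewood \cite{CL} showed that a rational rotation number produces at least one periodic point in $\bd U$. The irrational case was settled by Koropecki, Le Calvez and Nassiri \cite[Theorem C]{KLN}, under a hypothesis they call \emph{$\bd$-nonwandering}. It is recalled in Section \ref{sec:prime}, and it holds whenever $f$ is nonwandering, in particular when $f$ preserves area. On a closed surface their theorem gives the following.

\begin{quotation}
\emph{If $\rho(f,U)$ is irrational, then either $\ol U$ is contractible and $\bd U$ has no periodic point, or the surface is a sphere and $\bd U$ has exactly one periodic point, which is fixed.}
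\end{quotation}

Here \emph{contractible} means contained in an open disk of the surface. We extend this classification to every rotation number.

\subsection{Main results}
Throughout, $S$ is a closed oriented surface of genus $g$, the homeomorphism $f\colon S\to S$ preserves orientation, and $U$ is an $f$-invariant open topological disk whose complement has more than one point. We write $\Omega$ for the nonwandering set and $\per(x)$ for the least period of $x$.

\begin{mthm}\label{thm:A}
Suppose that $f$ is $\bd$-nonwandering in $U$ and that $\rho(f,U)=p/q$ in lowest terms.
\begin{enumerate}
\item $\Omega(f|_{\bd U})=\fix(f^q)\cap\bd U\neq\emptyset$.
\item Only finitely many points of $\bd U$ have period less than $q$, and
\[
\sum_{x\in\bd U\ \mathrm{periodic}}\Big(\frac{q}{\per(x)}-1\Big)\leq 2g+q-1.
\]
\item If $g\geq1$ and $q>4g+2$, then $\ol U$ is contractible and every periodic point in $\bd U$ has period exactly $q$.
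\end{enumerate}
The bounds in (2) and (3) are attained in every genus by area-preserving maps.
\end{mthm}

Part (1) is Poincar\'e's second conclusion for $\bd U$, and part (2) measures exactly how far the periods can drop. Part (3) shows that the contractibility theorem of \cite{KLN} holds for all rotation numbers outside a finite set that depends only on the genus.

Parts (2) and (3) come from a structure theorem.

\begin{mthm}\label{thm:B}
Under the same hypotheses, let $g\geq1$ and let $X\subset\bd U$ be a finite invariant set. Then there are a compact connected subsurface $\Sigma$ and an orientation-preserving homeomorphism $R$ of $\inter\Sigma$ such that:
\begin{enumerate}
\item $\ol U\subset\inter\Sigma$, and no component of $S\sm\Sigma$ is a disk;
\item $R$ has order exactly $q$, has a fixed point in $U$, and agrees with $f$ on $X$;
\item $R$ and $f|_{\inter\Sigma}$ are homotopic as maps into $S$.
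\end{enumerate}
\end{mthm}

\subsection{Consequences}
Assume that $f$ is $\bd$-nonwandering in $U$ and $\rho(f,U)$ is rational. By Theorem \ref{thm:A}(1), the map $f|_{\bd U}$ has zero topological entropy and its ergodic measures are carried by periodic orbits. By Theorem \ref{thm:B}, $f^q$ fixes the free homotopy class of every loop near $\ol U$. In particular $\ol U$ is contractible whenever $f$ is homotopic to an Anosov or pseudo-Anosov map.

The surgery of \cite[\S7.1]{KLN} turns a regular fixed end of an invariant connected open set into an invariant disk, without increasing the genus. Parts (1) and (2) of Theorem \ref{thm:A} therefore also hold for the impression of such an end.

\subsection{Related work}
Lemma \ref{lem:good} is a variant of the maximal cross-cut lemma of \cite{KLN}. Lemma \ref{lem:dir} adapts the cyclic order argument in the triple boundary lemma of Koropecki, Le Calvez and Tal \cite{KLT}, and our condition (U2) is modelled on their boundary trapping regions. Proposition \ref{pro:nonzero} is a quantitative form of \cite[Theorem B]{KLN}, with a different proof. Related estimates for disks that meet an invariant circloid appear in \cite{PP}. For maps homotopic to the identity, lifts of invariant disks are studied in \cite{KT,KLT}.

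The survey of Koropecki and Nassiri \cite{KN} announces joint work with Le Calvez on the rational case. As we recall it, this includes the planar case of Theorem \ref{thm:A}(1) and results on homotopical boundedness. We have not been able to compare its exact statements with ours, and we claim no priority in genus zero. To our knowledge, Theorem \ref{thm:B}, the sharp bounds in positive genus, and Theorem \ref{thm:A}(1) for arbitrary isotopy classes are new.

\subsection{Structure of the article}
Sections \ref{sec:prelim} and \ref{sec:prime} collect classical tools and isolate the two consequences of the $\bd$-nonwandering condition that we use. Section \ref{sec:caps} contains the main device, a lemma on the points that can be reached from the center of $U$ while avoiding a set and its image. Section \ref{sec:plane} treats the plane. In Section \ref{sec:cover} we show that a lift of $U$ is bounded modulo the deck transformations commuting with a power of the lifted map. Section \ref{sec:nw} proves Theorem \ref{thm:A}(1), and Section \ref{sec:model} proves Theorem \ref{thm:B} and the two bounds. Examples are given in Section \ref{sec:examples}.

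\section{Preliminaries}\label{sec:prelim}

We use the following classical results. The first is a form of Brouwer's lemma; see \cite{Fr}.

\begin{lemma}\label{lem:brouwer}
Let $h$ be an orientation-preserving homeomorphism of the plane without fixed points. A compact arcwise connected set that is disjoint from its image under $h$ is disjoint from its image under $h^n$ for all $n\neq0$.
\end{lemma}

\begin{theorem}[\cite{Ni}, see also \cite{JS}]\label{th:nielsen}
Let $g\geq2$ and let $\til f$ be a lift of $f$ to the hyperbolic plane $\D$. Then $\til f$ is a quasi-isometry and extends to a homeomorphism of $\ol\D$. Some power of $\til f$ has a fixed point on $\bd\D$. The deck transformations that commute with a given power of $\til f$ form a finitely generated group.
\end{theorem}

\begin{theorem}[\cite{MH} and {\cite[Theorem 7.1]{FM}}]\label{th:real}
Let $H$ be a finitely generated non-elementary Fuchsian group and $F$ an orientation-preserving homeomorphism of $\D$ that normalizes $H$. If some power of $F$ commutes with $H$, then the homeomorphism of $\D/H$ induced by $F$ is isotopic, relative to the cone points, to a periodic homeomorphism.
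\end{theorem}

A periodic orientation-preserving surface homeomorphism is conformal for some complex structure. On the sphere it is thus conjugate to a rotation. On a closed surface of genus $g'\geq1$, if it has a fixed point, its order is at most $4g'+2$ by Wiman's bound \cite[Chapter 7]{FM}.

\section{Prime ends and the boundary condition}\label{sec:prime}

\subsection{Prime ends}
Fix a point $z_0\in U$, the \emph{center}. A Riemann map identifies the prime ends compactification $\hat U$ with the closed unit disk, with $z_0$ at the origin. We give $\hat U$ the Euclidean metric, and write $\hat f$ for the extension of $f|_U$. An \emph{end-cut} is a path in $U$ converging to a point of $\bd U$, which is then called \emph{accessible}. The first two facts below are standard \cite{Ma,Po}.
\begin{itemize}
\item[(E1)] An end-cut converges in $\hat U$ to a prime end. End-cuts with different endpoints in $S$ converge to different prime ends. Accessible points are dense in $\bd U$, and the corresponding prime ends are dense in the circle.
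\item[(E2)] Connected subsets of $U$ with small diameter in $S$ have uniformly small diameter in $\hat U$.
\item[(E3)] Let $\til U$ be a lift of $U$ to the universal covering, identified with $U$. Connected subsets of $\til U$ that are far from its center have uniformly small diameter in $\hat U$.
\end{itemize}
For (E3), cut $\hat U$ into small pieces by a compact disk and finitely many end-cuts. These lift to a bounded set.

A simple arc in $\hat U\sm\{z_0\}$, with interior in $U$ and distinct endpoints on the circle, cuts $\hat U$ into two closed disks. We call the one that does not contain $z_0$ a \emph{cap}. Its intersection with the circle is its \emph{base}. Interiors of caps are taken in $\hat U$.

\subsection{The boundary condition}
In \cite{KLN}, a \emph{cross-section} is a component of the complement in $U$ of a cross-cut. Cross-sections give a neighborhood basis at each prime end. The map $f$ is \emph{$\bd$-nonwandering} in $U$ if for each $n\geq1$ there is a compact set $K\subset U$ that meets both the forward and the backward $f^n$-orbit of every $f^n$-wandering cross-section.

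\begin{definition}
We say that $f$ is \emph{untrapped} in $U$ if the following hold.
\begin{itemize}
\item[(U1)] No cap $D$ satisfies $\diam\hat f^k(D)\to0$ as $k\to+\infty$, or as $k\to-\infty$.
\item[(U2)] For each $n\neq0$, no sufficiently small cap $D$ satisfies $\hat f^n(D)\subset\inter D$.
\end{itemize}
\end{definition}

\begin{lemma}
If $f$ is $\bd$-nonwandering in $U$, then it is untrapped in $U$.
\end{lemma}
\begin{proof}
If $\hat f^n(D)\subset\inter D$, then $\inter D\sm\hat f^n(D)$ contains a cross-section. It is $f^n$-wandering and its forward $f^n$-orbit stays in $D$. This is impossible when $D$ is small, which gives (U2).

Suppose that $\diam\hat f^k(D)\to0$ as $k\to+\infty$; the other case is symmetric. The interior of the base of $D$ contains a wandering point $\xi$ of the circle map. Indeed, if its midpoint is nonwandering, then some iterate maps the base into its own interior, and this creates wandering points. Let $b$ be a wandering arc around $\xi$ in the base. For large $k$, the set $\hat f^k(D)$ is small and contains $\hat f^k(b)$, so it misses a fixed neighborhood of $\xi$. Hence a small cross-section at $\xi$ is wandering. The forward orbit of a high iterate of it avoids any given compact subset of $U$, a contradiction.
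\end{proof}

Being untrapped depends only on the germ of $\hat f$ along the circle, and it passes to nonzero powers. It also passes to lifts under finite coverings of $\hat U$ branched only at $z_0$, because small caps project homeomorphically to small caps.

\emph{From now on we assume only that $f$ is untrapped in $U$ and that $\rho=\rho(f,U)$ has finite order $q$ in $\R/\Z$.} After changing $f$ on a compact subset of $U$, we also assume $f(z_0)=z_0$. This affects none of the conclusions.

\section{Lemmas on visible points and cross-cuts}\label{sec:caps}

In this section and the next, $P$ is an oriented plane or sphere and $h$ is an orientation-preserving homeomorphism of $P$. We let $U\subset P$ be an invariant disk with fixed center $z_0$, in which $h$ is untrapped and has rational rotation number. In the applications, $P$ is the universal covering of $S$, possibly with a point added or removed, or a branched double covering of it.

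A set $A\subset P$ is \emph{$\eta$-thin} if every connected subset of $A\cap U$ has diameter less than $\eta$ in $\hat U$. \emph{Sufficiently thin} means that $\eta$ is below a constant depending only on the homeomorphism $\hat h$ of $\hat U$.

A \emph{barrier} is a closed set $E\subset P\sm\{z_0\}$ with two properties:
\begin{itemize}
\item $E$ is a closed half-plane or a locally finite union of disjoint closed disks;
\item every component of $U\cap\bd E$ is an open arc, relatively compact in $P$, joining two distinct prime ends.
\end{itemize}
A closed disk $B\not\ni z_0$ is a barrier if its interior and its exterior both contain points outside $U$. Indeed, if the second property fails, then one side of $\bd B$ lies in $U$.

Each component of $U\cap\bd E$ bounds a cap, which we call a \emph{cap of $E$}. Two such caps are nested or have disjoint interiors. By (E2) and (E3), only finitely many have diameter above a given positive number. So each lies in a maximal one, and replacing the base of each maximal cap by its arc produces a Jordan curve in $\hat U$. The closed disk that it bounds is the \emph{core} of $E$. The interior of the core contains $z_0$ and misses $E$. Thus the caps cover $E\cap U$.

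\subsection{Visible points}
A point $w\in P$ is \emph{visible past} a closed set $A$ if some path from $z_0$ to $w$ lies in $U\sm A$, except possibly for its endpoint $w$.

\begin{lemma}\label{lem:vis}
Let $E$ be a sufficiently thin barrier that meets $U$. Then each of $E$ and $h(E)$ contains a point visible past $E\cup h(E)$.
\end{lemma}
\begin{proof}
We prove this for $h(E)$. The other assertion follows by using $h(E)$ and $h^{-1}$ in place of $E$ and $h$. It suffices to find a point of $h(E)$ visible past $E$, since we can stop the path when it first meets $h(E)$.

Suppose there is none. Then $h(E)$ misses the interior of the core of $E$. It also misses the closure in $P$ of the arc of each maximal cap, because one can approach any point of that closure by running alongside the arc. Let $D$ be a maximal cap. The image of its arc lies in $h(E)$, hence in a maximal cap $D'$. By (E1), this image is disjoint in $\hat U$ from the arc of $D'$, endpoints included. Therefore $\hat h(D)\subset\inter D'$.

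We obtain maximal caps $D_0,D_1,\dots$ with $\hat h(D_i)\subset\inter D_{i+1}$. If they are all distinct, their diameters tend to $0$, contrary to (U1). Otherwise there is a cycle of $k$ distinct caps, and $\hat h^k(D)\subset\inter D$ for one of them. Their bases then carry a periodic orbit of least period $k$, so $k$ is the order of the rotation number of $h$. This contradicts (U2) when $E$ is sufficiently thin.
\end{proof}

\subsection{Maximal cross-cuts}
Suppose now that $\rho(h,U)=0$. A \emph{gap} is a component of the set of non-fixed prime ends. Its \emph{direction}, positive or negative, is the direction in which $\hat h$ moves its points. A cap is \emph{over} a gap if its base is contained in that gap.

\begin{lemma}\label{lem:good}
Let $N\in\{1,2\}$, and let $B$ be a sufficiently thin disk barrier such that $B,\dots,h^N(B)$ are pairwise disjoint. Then every cap of $B$ is disjoint from its image, and so is over a gap. If $B$ has a cap over the gap $I$, then it has a cap $D$ over $I$ such that $D,\dots,\hat h^N(D)$ are maximal caps of $B\cup\dots\cup h^N(B)$.
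\end{lemma}
\begin{proof}
The arcs of $D$ and $\hat h(D)$ are disjoint in $\hat U$. So these caps are disjoint, or one lies in the interior of the other. The latter is excluded by (U2).

If the second assertion fails, then every cap $D$ of $B$ over $I$ satisfies $\hat h^j(D)\subsetneq D'$ for some $|j|\leq N$ and some cap $D'$ of $B$, necessarily over $I$. This gives caps $D_n$ of $B$ over $I$ and integers $s_n$, with $s_0=0$ and $|s_{n+1}-s_n|\leq N$, such that the sets $\hat h^{-s_n}(D_n)$ increase strictly.

The indices with $s_n=s$ give distinct caps containing $\hat h^s(D_0)$, so there are finitely many of them. Hence $s_n\to+\infty$ or $s_n\to-\infty$. The base of $\hat h^{s_n}(D_0)$ therefore tends to an endpoint of $I$. It lies in the base of $D_n$, which is a compact subset of $I$. So each cap occurs only finitely often in the sequence, and $\diam D_n\to0$. Thus $\diam\hat h^{s_n}(D_0)\to0$. As the steps of $(s_n)$ are bounded, this contradicts (U1).
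\end{proof}

\begin{lemma}\label{lem:dir}
Let $U_1,U_2\subset P$ be equal or disjoint invariant disks, in each of which $h$ is untrapped with rotation number $0$. Let $B$ be a disk that is a sufficiently thin barrier for both, with $h(B)\cap B=\emptyset$. If $U_1\neq U_2$, assume also that $h^2(B)\cap B=\emptyset$. If $B$ has caps over distinct gaps $I_1$ of $U_1$ and $I_2$ of $U_2$, then these gaps have opposite directions.
\end{lemma}
\begin{proof}
Suppose first that $U_1=U_2$. Take caps $D_i$ over $I_i$ from Lemma \ref{lem:good}, with $N=1$. If the directions agree, then the arcs of $D_1,\hat hD_1,D_2,\hat hD_2$ lie in this cyclic order on the boundary of the core of $B\cup h(B)$. Join the first to the third, and the second to the fourth, by arcs in the core that cross once. Close these arcs inside $B$ and $h(B)$, respectively. We get two loops in $P$ that cross exactly once, which is impossible.

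If $U_1\neq U_2$, use $N=2$. In $U_i$, draw a tripod inside the core of $B\cup h(B)\cup h^2(B)$, with ends on the arcs of $D_i,\hat hD_i,\hat h^2D_i$. The cyclic order of its legs is given by the direction of $I_i$. Join corresponding ends of the two tripods inside $B$, $h(B)$ and $h^2(B)$. The result is an embedded theta graph. In the plane or sphere, its three edges have opposite cyclic orders at its two vertices.
\end{proof}

\section{Boundary dynamics in the plane}\label{sec:plane}

\begin{proposition}\label{pro:zero}
Suppose that $\rho(h,U)=0$, and let $B$ be a sufficiently thin disk barrier with $h(B)\cap B=\emptyset$. If $y\in\bd U\cap\inter B$, then $h^k(y)\notin\inter B$ for all $k\neq0$.
\end{proposition}
\begin{proof}
Adding a fixed point at infinity if necessary, assume that $P$ is a sphere. Suppose that $y$ and $h^k(y)$ lie in $\inter B$. We may take $k>0$ and $y$ accessible. An end-cut at $y$ ends inside a cap of $B$, so its prime end $\xi$ lies in a gap $I$.

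No fixed point of $\hat h$ lies in a cap of $B$. Identify the core of $B$ with a round disk centered at $z_0$, and let $L$ be the union of the radial segments from $z_0$ to the fixed points of $\hat h$. Then $L$ is a continuum that meets the circle and misses all caps of $B$. The set $L\cap U$ is connected and contains $\fix(h)\cap U$.

Let $O$ be the component of $\hat U\sm L$ that contains $I$. It meets the circle exactly in $I$, and it contains every cap of $B$ that it meets. The set $O\cap U$ is simply connected and has no fixed points.

Let $W$ be the component of $P\sm\fix(h)$ containing $B\cup(O\cap U)$. It is invariant, since points near $I$ are mapped into $O$. Its universal covering is a plane. Let $O^*$ be a lift of $O\cap U$. Choose the lift $h^*$ of $h|_W$ that maps into $O^*$ the points of $O^*$ close to the arc of $I$ from $\xi$ to $\hat h^k(\xi)$. The end-cuts at $y$ and $h^k(y)$ lift to end-cuts of $O^*$, and $(h^*)^k$ maps the endpoint of the first to the endpoint of the second. By Lemma \ref{lem:brouwer}, these endpoints lie in different lifts of $B$.

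Hence $O^*$ contains a simple arc joining two different lifts of $B$, whose interior misses all lifts of $B$. Project it and close it inside $B$. This gives a Jordan curve $J\subset B\cup(O\cap U)$ that is essential in $W$. Both sides of $J$ therefore contain fixed points. Since $J$ misses $L\cap U$, it separates $z_0$ from a fixed point $z_1\notin U$.

Pass to the double covering of $P$ branched at $z_0$ and $z_1$. The preimage of $U$ is a disk, and $h$ has a lift with rotation number $0$ in this disk. The gap $I$ lifts to two gaps with the same direction. Since $J$ does not lift to a loop, a lift $B'$ of $B$ meets both lifts of $O$. So $B'$ has caps over both gaps. As $B'$ is disjoint from its image, this contradicts Lemma \ref{lem:dir}.
\end{proof}

For the next statement, $P$ is a plane, $a\colon P\sm\{z_0\}\to\R/\Z$ is a polar angle, and $\|\cdot\|$ is the distance to $0$ in $\R/\Z$.

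\begin{proposition}\label{pro:nonzero}
Suppose that $\rho(h,U)\neq0$, and fix $N$ with $N\|\rho(h,U)\|\geq11$. Let $B$ be a disk barrier containing a fixed point $x\notin U$, and put $C=B\cup h^N(B)$. If $C$ is sufficiently thin and $a(C)$ lies in an arc of length less than $1/2$, then $B\cap U=\emptyset$.
\end{proposition}
\begin{proof}
Let $\theta$ be the polar angle in $\hat U$, oriented like $a$. Then $\theta-a$ lifts to a continuous function $\chi\colon U\sm\{z_0\}\to\R$. At a visible point of $\bd U$, we evaluate $\chi$ as the limit along the given path. The proof compares two estimates for $\chi$.

Let $\alpha$ be the continuous real lift of $a\circ h-a$ that vanishes at $x$. Then $\beta=\alpha+\chi\circ h-\chi$ lifts $\theta\circ\hat h-\theta$, so it extends continuously to the circle. Write $\alpha_N,\beta_N$ for the sums of these functions along $N$ iterates. On $B$ we have $|\alpha_N|<1/2$. On the circle, $\beta_N$ is within $1$ of $N\tau$ for some $\tau\equiv\rho(h,U)$ modulo $1$. Every component of $C\cap U$ reaches the circle, so thinness makes $C\cap U$ close to the circle. Hence $|\beta_N|>9$ on $B\cap U$, and
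\begin{equation}\label{eq:far}
|\chi(h^Nw)-\chi(w)|>8
\end{equation}
for $w\in B\cap U$. The same holds for accessible points $w\in B$.

Next let $A$ be $B$ or $C$. We claim that
\begin{equation}\label{eq:near}
|\chi(w)-\chi(w')|<4\quad\text{if $w,w'\in A$ are visible past $A$.}
\end{equation}
We may assume that the two paths end at different points of $\hat U$. Join these points by a simple arc $\gamma$ with interior in $U\sm(A\cup\{z_0\})$. Closing $\gamma$ inside $A$ gives a simple loop in $P$, so $a$ changes by less than $2$ along $\gamma$. Now extend each end of $\gamma$ lying in $U$ by an arc in $A$ heading to $x$. Stop when the extensions leave $U$ or meet each other. In $\hat U$ we obtain a simple loop or a simple arc with both ends on the circle, and $\theta$ changes by at most $1$ along it. The extensions are small, so $\theta$ changes by less than $2$ along $\gamma$. This proves \eqref{eq:near}.

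If $B$ meets $U$, then Lemma \ref{lem:vis} for $h^N$ gives $w,w'\in B$ such that $w$ and $h^N(w')$ are visible past $C$. Then $w$ and $w'$ are visible past $B$. Applying \eqref{eq:near} twice gives $|\chi(h^Nw')-\chi(w')|<8$, contrary to \eqref{eq:far}.
\end{proof}

\section{Invariant disks in the universal covering}\label{sec:cover}

We return to $S$, with a metric of constant curvature. Let $\til S$ be its universal covering and $\Gamma$ the deck group. Fix a lift $\til U$ of $U$, with center $\til z_0$, and the lift $\til f$ of $f$ that preserves $\til U$. Let $\Gamma_m$ be the group of deck transformations that commute with $\til f^m$.

For $T\in\Gamma_m$, the disk $T\til U$ is invariant under $\til f^m$, and the map induced on its prime ends compactification is again $\hat f^m$. So the thinness constants of the previous sections are the same for all these disks.

\begin{proposition}\label{pro:compact}
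There is $m\geq1$ such that the image of $\til U$ in $\til S/\Gamma_m$ is relatively compact. The same then holds for every multiple of $m$.
\end{proposition}

We first show that $\til U$ cannot enter a region where the map twists.

\begin{lemma}\label{lem:twist}
Let $h=\til f^n$ commute with a deck transformation $T\neq1$. Take coordinates $(s,t)\in\R^2$ on $\til S$ in which $T(s,t)=(s+1,t)$. Suppose that $E=\{t\geq t_0\}$ is sufficiently thin, meets $\til U$, and does not contain $\til z_0$. Then $|s(h(z))-s(z)|\leq2$ for some $z\in E$.
\end{lemma}
\begin{proof}
Since $\til U\cap T\til U=\emptyset$, the disk $\til U$ contains no ray of $\bd E$, so $E$ is a barrier. We use the following planar fact. If a path has its interior in $\{t<t_0\}$ and its endpoints on $\bd E$, more than $1$ apart, then its interior meets the interior of its $T$-translate.

By Lemma \ref{lem:vis}, there are $w,w'\in E$ such that $w$ and $h(w')$ are visible past $E\cup h(E)$. Both $w$ and $w'$ are visible past $E$. They therefore lie on $\bd E$, and the planar fact gives $|s(w)-s(w')|\leq1$.

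Let $\ell\subset E$ be the vertical ray from $w'$. The ray $h(\ell)$ starts at a point outside $\inter E$ and eventually enters $E$. Let $h(z)$, with $z\in\ell$, be its first point in $E$. Go from $w$ to $h(w')$ through $\til U\sm(E\cup h(E))$, and then follow $h(\ell)$ to $h(z)$. The interior of this path misses that of its translate, because $h(\ell)$ and $Th(\ell)$ are disjoint subsets of $h(E)$. Hence $|s(h(z))-s(w)|\leq1$. As $s(z)=s(w')$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{pro:compact}}
There is nothing to prove if $g=0$.

\medskip\noindent\textbf{Case $g\geq2$.}
Choose $m$ such that $h=\til f^m$ has a fixed point on $\bd\D$, and put $H=\Gamma_m$. By Theorem \ref{th:nielsen}, $H$ is finitely generated, hence convex cocompact. If $\Lambda$ is its limit set, then $\ol Q=(\ol\D\sm\Lambda)/H$ is a compact surface. Suppose that the closure of the image of $\til U$ meets a boundary circle of $\ol Q$. Let $J$ be a component of $\bd\D\sm\Lambda$ above that circle. Since $h$ fixes $\Lambda$ pointwise and preserves orientation, it preserves $J$.

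Suppose that $h$ has no fixed point in $J$. Then $H\neq1$, and the stabilizer of $J$ in $H$ is generated by some $T\neq1$. Choose coordinates as in Lemma \ref{lem:twist}, with $J=\{t=+\infty\}$. For some $N$, the map $h^N$ changes $s$ by more than $2$ on $J$, and hence on $E=\{t\geq t_0\}$ for large $t_0$. The set $E$ meets a disk $T'\til U$ with $T'\in H$. It is far from the orbit $H\til z_0$, so it is as thin as we wish by (E3). This contradicts Lemma \ref{lem:twist}.

So $h$ has fixed points in $J$, and every orbit in $J$ converges to one of them. The set of points of $J$ at which $H\til U$ accumulates is nonempty, invariant and closed in $J$. It therefore contains a fixed point $\xi$. Following Nielsen, we show that $\xi$ is attracting or repelling.

Let $r$ be the geodesic ray from $\til z_0$ to $\xi$. We claim that $d(r(t),h(r(t)))\to\infty$. Otherwise there are $T_i\in\Gamma$ with $T_i\til z_0\to\xi$ such that the elements $T_i^{-1}hT_ih^{-1}$ of $\Gamma$ range over a finite set. After passing to a subsequence they are all equal. Then $T_iT_1^{-1}\in H$, so $\xi\in\Lambda$, a contradiction.

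The quasi-geodesic $h\circ r$ stays at bounded distance from $r$. By the claim and continuity, after replacing $h$ by $h^{-1}$ if necessary, $h(r(t))$ is at bounded distance from a point $r(t')$ with $t'-t\to+\infty$.

Endpoint pairs of axes of elements of $\Gamma$ are dense. So we can choose a half-plane $E$ around $\xi$, bounded by an axis very close to the perpendicular to $r$ at $r(t)$. For $y\in E$, the segment $[\til z_0,y]$ passes at bounded distance from $r(t)$. Hence $[\til z_0,h(y)]$ passes at bounded distance from $r(t')$, with bounds independent of $t$. For large $t$ this gives $h(E)\subset\inter E$.

No lift of $U$ contains a ray of an axis. So for large $t$, the set $E$ is an arbitrarily thin barrier for a disk $T'\til U$ that it meets, with $T'\in H$. No point of $h(E)$ is visible past $E$, contrary to Lemma \ref{lem:vis}.

\medskip\noindent\textbf{Case $g=1$.}
Choose $m$ so that $h=\til f^m$ is at bounded distance from a linear map $A$ that is the identity, is unipotent, or has distinct positive eigenvalues. If $A$ is the identity, then $\Gamma_m=\Gamma$ and we are done.

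In the unipotent case, take coordinates with $A(s,t)=(s+kt,t)$ and $k\neq0$. Lemma \ref{lem:twist} shows that $t$ is bounded above on $\til U$, and by symmetry it is bounded below. This is the assertion.

In the last case, suppose that $\til U$ is unbounded. Its limit directions form a closed $A$-invariant set, which contains an eigendirection $\xi$. Replacing $h$ by $h^{-1}$ if necessary, assume that $\xi$ is expanding. Take a closed cone around $\xi$, with sides of rational slope, that $A$ maps strictly into itself. Translate it far in the direction $\xi$. The result is a thin barrier $E$ that meets $\til U$ and satisfies $h(E)\subset\inter E$. This again contradicts Lemma \ref{lem:vis}. \qed

\section{The nonwandering set of the boundary}\label{sec:nw}

Let $B$ be a small closed disk centered at $x\in\bd U$. For a lift $\til x$ of $x$, let $B(\til x)$ be the lift of $B$ containing $\til x$. By (E2), these sets are thin barriers, uniformly in $\til x$.

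\begin{lemma}\label{lem:return}
Let $x\in\bd U$ be non-periodic, and let $n$ be a positive multiple of $q$. If $B$ is small enough, then for every lift $\til B$ of $B$,
\[
\til f^k(\bd\til U\cap\inter\til B)\cap T(\inter\til B)=\emptyset\qquad\text{for all $k\neq0$ and $T\in\Gamma_n$.}
\]
\end{lemma}
\begin{proof}
Take $B$ with $B,f(B),\dots,f^{2n}(B)$ pairwise disjoint, and put $h=\til f^n$. Suppose that $y\in\bd\til U\cap\inter\til B$ and $T^{-1}\til f^k(y)\in\inter\til B$. We may assume that $y$ is accessible. Its prime end lies in a gap $I$ of $h$, and $\til B$ has a cap over $I$.

The map $T^{-1}\til f^k$ commutes with $h$ and preserves orientation. It sends $I$ to a gap of $T^{-1}\til U$ with the same direction, and $\til B$ has a cap over this gap too. By Lemma \ref{lem:dir}, $T=1$ and $\hat f^k(I)=I$. So $\hat f^k$ fixes the endpoints of $I$, and $q$ divides $k$. This contradicts Proposition \ref{pro:zero} for $\til f^q$.
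\end{proof}

\begin{corollary}\label{cor:minimal}
Every nonempty compact invariant set $Y\subset\bd U$ contains a periodic point.
\end{corollary}
\begin{proof}
Take $m$ as in Proposition \ref{pro:compact} and divisible by $q$. Let $U_Q$ be the image of $\til U$ in $Q=\til S/\Gamma_m$. Its closure is compact and projects onto $\ol U$. The part of this closure above $Y$ is compact and invariant under the map induced by $\til f^m$. It thus contains a recurrent point $z\in\bd U_Q$.

Every neighborhood of $z$ contains an accessible point of $\bd U_Q$ together with one of its forward iterates. Lift this point to $\bd\til U$. Lemma \ref{lem:return}, with $n=m$, shows that the projection of $z$ to $S$ must be periodic.
\end{proof}

\begin{proposition}\label{pro:sheets}
Let $g\geq1$ and let $x\in\bd U$ be periodic. If $B$ is small enough, then every lift $\til x$ with $B(\til x)\cap\til U\neq\emptyset$ is periodic for $\til f$, with least period $q$.
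\end{proposition}
\begin{proof}
Take $m$ as in Proposition \ref{pro:compact} and divisible by $q$ and $\per(x)$, and put $H=\Gamma_m$. The closure of the image of $\til U$ in $\til S/H$ has finitely many points above $x$. Keeping $H$, replace $m$ by a multiple so that the map induced by $\til f^m$ fixes all of them. For small $B$, every lift of $B$ to $\til S/H$ that meets this closure is centered at one of these points. So if $B(\til x)$ meets $\til U$, then $\til f^m(\til x)=T\til x$ for some $T\in H$. All further smallness conditions on $B$ will be independent of $\til x$.

\emph{Step 1: $T=1$.} Suppose not, and put
\[
h=\til f^{3m},\qquad C=B(\til x)\cup T^{-3}h(B(\til x)),\qquad E=\bigcup_{j\in\Z}T^jB(\til x).
\]
The set $C$ is arcwise connected, its translates are pairwise disjoint when $B$ is small, and $E\cup h(E)=\bigcup_jT^jC$.

Let $A$ be $B(\til x)$ or $C$. If $T^aA$ and $T^bA$ contain points visible past $\bigcup_jT^jA$, then $|a-b|\leq1$. To see this, join the two points by a path $\gamma$ with interior in $\til U\sm\bigcup_jT^jA$. If $|a-b|\geq2$, then $T^aA\cup\gamma$ is disjoint from its image under $T$ but meets its image under $T^{b-a}$. This contradicts Lemma \ref{lem:brouwer}.

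By Lemma \ref{lem:vis}, there are $w\in T^aB(\til x)$ and $w'\in T^bB(\til x)$ such that $w$ and $h(w')$ are visible past $E\cup h(E)$. Since $h(w')\in T^{b+3}C$, we get $|b+3-a|\leq1$. But $w$ and $w'$ are visible past $E$, so $|b-a|\leq1$. This is a contradiction.

\emph{Step 2: the period.} By Step 1, the least period $e$ of $\til x$ divides $m$, so there are finitely many possibilities for $e$. If $q$ does not divide $e$, then $\til f^e$ has nonzero rotation number in $\til U$. For small $B$, Proposition \ref{pro:nonzero} then contradicts $B(\til x)\cap\til U\neq\emptyset$.

Suppose that $q$ divides $e$ and $e\neq q$. Choose a small disk $B_0$ around $x$ such that each lift of $B_0$ whose center is not fixed by $\til f^q$ is disjoint from its image under $\til f^q$. Take $B$ with $B\cup f^m(B)\subset\inter B_0$. The disk $B(\til x)$ contains a point $y\in\bd\til U$, and both $y$ and $\til f^m(y)$ lie in $\inter B_0(\til x)$. This contradicts Proposition \ref{pro:zero} for $\til f^q$.
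\end{proof}

\begin{proposition}\label{pro:jumps}
There is $\epsilon>0$ such that every $T\in\Gamma$ with $d(\til U,T\til U)<\epsilon$ belongs to $\Gamma_q$.
\end{proposition}
\begin{proof}
We may assume $g\geq1$. Consider all sequences $a_i\in\til U$, $b_i\in T_i\til U$ with $T_i\notin\Gamma_q$ and $d(a_i,b_i)\to0$. Let $Y\subset S$ be the set of accumulation points of the projections of $(a_i)$, over all such sequences. It is a closed subset of $\bd U$. It is invariant, because $\til f^{\pm1}$ are uniformly continuous and normalize $\Gamma_q$.

If the proposition fails, then $Y$ is nonempty, and it contains a periodic point $x$ by Corollary \ref{cor:minimal}. Take $B$ as in Proposition \ref{pro:sheets}. For a suitable sequence and index $i$, the points $a_i$ and $b_i$ lie in the same lift $B(\til x)$. Then both $B(\til x)$ and $B(T_i^{-1}\til x)$ meet $\til U$, so $\til f^q$ fixes $\til x$ and $T_i^{-1}\til x$. The deck transformations $T_i$ and $\til f^qT_i\til f^{-q}$ thus agree at $T_i^{-1}\til x$, and so they are equal. This contradicts $T_i\notin\Gamma_q$.
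\end{proof}

\subsection{Proof of Theorem \ref{thm:A}(1)}
Periodic points exist in $\bd U$ by Corollary \ref{cor:minimal}. They are fixed by $f^q$, by Proposition \ref{pro:zero} if $g=0$ and by Proposition \ref{pro:sheets} if $g\geq1$.

Let $x\in\bd U$ be non-periodic. Take $B$ as in Lemma \ref{lem:return} with $n=q$, and of diameter less than $\epsilon$. Suppose that $y\in\bd U\cap\inter B$ and $f^k(y)\in\inter B$ for some $k\neq0$. We may take $y$ accessible, so that it has a lift $\til y\in\bd\til U$. Then $\til y\in\inter\til B$ and $\til f^k(\til y)\in T(\inter\til B)$ for some lift $\til B$ and some $T\in\Gamma$. Both $\til U$ and $T^{-1}\til U$ meet $\til B$, so $T\in\Gamma_q$ by Proposition \ref{pro:jumps}. This contradicts Lemma \ref{lem:return}. Hence $x$ is wandering for $f|_{\bd U}$. \qed

\section{The periodic model}\label{sec:model}

\subsection{Proof of Theorem \ref{thm:B}}
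Adding a periodic orbit to $X$, we may assume that $X\neq\emptyset$. To keep track of the points of $X\cup\{z_0\}$, we make them cone points of order $3$. Since $g\geq1$, the resulting orbifold is hyperbolic. Write it as $\pi\colon\D\to\D/\Gamma$, where $\Gamma$ now denotes a cocompact Fuchsian group.

Let $\til U$ be a component of $\pi^{-1}(U)$. It is a disk that covers $U$ three times, with a single branch point $\til z_0$. Let $F$ be a lift of $f$ that preserves $\til U$.

Choose a torsion-free characteristic subgroup $\Gamma'\subset\Gamma$ of finite index. Then $F$ induces a homeomorphism $f'$ of the closed surface $S'=\D/\Gamma'$, and $\til U$ embeds as an invariant disk $U'\subset S'$. The map $f'$ is untrapped in $U'$, and its rotation number $\rho'$ satisfies $3\rho'=\rho$. Let $q'$ be the order of $\rho'$.

A periodic point $x\in\bd U$ has finitely many preimages in $S'$, all periodic. Applying Proposition \ref{pro:sheets} to those in $\bd U'$ gives the following.

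\begin{claim}\label{cl:period}
Let $B$ be a small disk around a periodic point $x\in\bd U$. If the component of $\pi^{-1}(B)$ centered at $\til x$ meets $\til U$, then $\til x$ has least period $q'$ under $F$.
\end{claim}

\begin{claim}\label{cl:commute}
There is $\epsilon>0$ such that every $T\in\Gamma$ with $d(\til U,T\til U)<\epsilon$ commutes with $F^{6q'}$.
\end{claim}
\begin{proof}
The stabilizer of $\til U$ has order $3$ and is normalized by $F$, so it commutes with $F^2$. If the claim fails, the argument of Proposition \ref{pro:jumps} therefore applies, with Claim \ref{cl:period} in place of Proposition \ref{pro:sheets}. It produces $T\in\Gamma$ not commuting with $F^{6q'}$, and a point $\til x$ such that $F^{q'}$ fixes $\til x$ and $T^{-1}\til x$. Conjugation by $F^{q'}$ permutes the elements of $\Gamma$ that send $T^{-1}\til x$ to $\til x$. There are at most three of them, so $F^{6q'}$ commutes with $T$, a contradiction.
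\end{proof}

Choose compact connected subsurfaces $\Sigma_n^0$, each in the interior of the previous one, with intersection $\ol U$. Let $\Sigma_n$ be obtained from $\Sigma_n^0$ by adding the complementary components that are disks. The surfaces $\Sigma_n$ are nested. Each contains all the cone points, of which there are at least two, so its boundary curves have infinite order in $\Gamma$. Let $H_n$ be the stabilizer of the component of $\pi^{-1}(\Sigma_n)$ containing $\til U$. It is the orbifold fundamental group of $\Sigma_n$. It is also the stabilizer of the corresponding component of $\pi^{-1}(\Sigma_n^0)$.

\begin{claim}
For large $n$, the group $H_n=H$ is independent of $n$, is normalized by $F$, and commutes with $F^{6q'}$.
\end{claim}
\begin{proof}
No component of $\Sigma_n\sm\inter\Sigma_{n+1}$ is a disk. So the Euler characteristic of $\Sigma_n$ is nondecreasing, and eventually constant. From then on these components are annuli. The number of boundary curves of $\Sigma_n$ is then nondecreasing and bounded, so eventually all the annuli are collars and $H_n$ is constant. Since $f^{\pm1}(\Sigma^0_{n'})\subset\Sigma^0_n$ for $n'$ large, $F$ normalizes $H$.

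For large $n$, the set $\pi^{-1}(\Sigma_n^0)$ is covered by the open $\epsilon/2$-neighborhoods of the translates of $\til U$. Following a path in this set from $\til z_0$ to $T\til z_0$, we write any $T\in H$ as a product of elements covered by Claim \ref{cl:commute}.
\end{proof}

Let $\Sigma=\Sigma_n$ with $n$ large. The orbifold $Q=\D/H$ is a copy of $\Sigma$ with a half-open annulus attached along each boundary curve. Its cone points are the points of $X\cup\{z_0\}$. By Theorem \ref{th:real}, the map of $Q$ induced by $F$ is isotopic, relative to the cone points, to a periodic homeomorphism $R$. Identify $Q$ with $\inter\Sigma$ by shrinking the annuli, without moving a neighborhood of $\ol U$. Then $R$ fixes $z_0$ and agrees with $f$ on $X$. Projecting the isotopy to $S$ gives the required homotopy.

It remains to compute the order of $R$. Lifting the isotopy gives a lift $\til R$ of $R$ that agrees with $F$ at all points above the cone points of $Q$. These include $\til z_0$ and a point $\til x$ above $X$ to which Claim \ref{cl:period} applies.

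Together with the stabilizer of $\til z_0$, the map $\til R$ generates a finite group. This group fixes $\til z_0$ and acts conformally for a suitable structure, so it is a cyclic group of rotations about $\til z_0$. The order of $\til R$ is therefore the period of $\til x$, which is $q'$. Now $R^j$ is the identity exactly when $\til R^j$ lies in the stabilizer of $\til z_0$, the subgroup of order $3$. This happens exactly when $q'$ divides $3j$, that is, when $j\rho=3j\rho'=0$. So $R$ has order $q$. \qed

\subsection{Proof of Theorem \ref{thm:A}(2) and (3)}
Suppose that $g=0$ and $0<e<q$. If $f^e$ fixed two points $x,x'\in\bd U$, then Proposition \ref{pro:nonzero}, applied in the plane $S\sm\{x'\}$ to a small disk around $x$, would give a contradiction. So at most one point of $\bd U$ has period less than $q$, and such a point is fixed. This proves (2) on the sphere.

Let $g\geq1$. Apply Theorem \ref{thm:B} to a finite invariant set $X\subset\bd U$, and extend $R$ to the ends compactification $\Sigma'$ of $\inter\Sigma$. This is a closed surface of genus $g'\leq g$. In the group generated by $R$, the stabilizer of $z_0$ has order $q$, and that of $x\in X$ has order $q/\per(x)$. The Riemann--Hurwitz formula gives
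\[
2g'-2\ \geq\ -2q+(q-1)+\sum_{x\in X}\Big(\frac q{\per(x)}-1\Big).
\]
Since $X$ is arbitrary, (2) follows.

If $g'\geq1$, then $q\leq4g'+2\leq4g+2$ by Wiman's bound. If $g'=0$, then $R$ is conjugate to a rotation of the sphere $\Sigma'$, with one pole at $z_0$. Let $b$ be the number of boundary curves of $\Sigma$. If $b\geq2$, then some end is not a pole, and its orbit has $q$ elements. No component of $S\sm\Sigma$ is a disk, so $2-2g\leq2-b$. Hence $q\leq b\leq2g$.

So if $q>4g+2$, then $\Sigma$ is a disk and $\ol U$ is contractible. The poles of $R$ are then $z_0$ and the unique end, so every point of $X$ has period $q$. This proves (3). Sharpness is shown in the next section. \qed

\section{Examples}\label{sec:examples}

\subsection{Optimality of the bounds}

\begin{example}
Let $f$ be a periodic homeomorphism of order $q$, with a fixed point $z_0$, whose quotient surface is a sphere. In the quotient, take a simple arc that avoids the image of $z_0$ and contains all other branch values. The preimage $U$ of its complement is an invariant disk, and $\rho(f,U)$ has order $q$. The map $f$ preserves an area, and the Riemann--Hurwitz formula gives equality in Theorem \ref{thm:A}(2). For a hyperelliptic involution, $\bd U$ contains exactly $2g+1$ fixed points.
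\end{example}

\begin{example}
Glue opposite sides of a regular $(4g+2)$-gon to obtain a surface of genus $g\geq1$. Let $U$ be the interior of the polygon, and let $f$ be induced by the rotation through $2\pi/(4g+2)$. Then $\rho(f,U)=1/(4g+2)$ and $\ol U=S$. The vertices give points of period $2$ in $\bd U$. Thus both conclusions of Theorem \ref{thm:A}(3) can fail when $q=4g+2$.
\end{example}

\subsection{On the hypotheses}

\begin{example}
Some boundary condition is needed. For Smale's derived-from-Anosov map of the torus, the basin $U$ of the repelling fixed point has rational prime ends rotation number. Its boundary is a transitive hyperbolic attractor of positive entropy.
\end{example}

\begin{example}
Let $U$ be bounded by a homoclinic loop of an area-preserving flow, and let $f$ be the time-one map. Then $\rho(f,U)=0$. Every point of the loop is nonwandering for $f$ and chain recurrent for $f|_{\bd U}$, but only the saddle is fixed. So in Theorem \ref{thm:A}(1), the set $\Omega(f|_{\bd U})$ can be replaced neither by $\Omega(f)\cap\bd U$ nor by the chain recurrent set of $f|_{\bd U}$.
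\end{example}

\end{document}
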